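\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{The Sharp Width of Arnold Tongues in Area-Preserving Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levi and Zhou found that the $p/q$ periodic orbits of a standard map, whose force is $\eps$ times a trigonometric polynomial of degree $d$, are destroyed by a drift of size $O(\eps^{[q/d]})$. Both their constant and their range of $\eps$ depend on $q$ in an unspecified way. We find the best possible bound, up to a factor $C^q$ with $C$ depending only on $d$, for all $p/q$ and all $0<\eps\le1$. It is given by a Brjuno sum which depends on $\eps$. Along the convergents of a Brjuno number we also find the exact base of the exponential for small $\eps$. It is determined by the highest harmonic of the force and by the semi-standard map.
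\end{abstract}

\section{Introduction}
An exact twist map of the cylinder has periodic orbits of all rational rotation numbers, but a small loss of exactness can destroy them. The simplest model of this effect is the standard map with a drift $\delta$:
\begin{equation}\label{map}
x_{j+1}=x_j+v_{j+1},\qquad v_{j+1}=v_j-\delta-g(x_j),\qquad g=\eps f .
\end{equation}
Its periodic orbits are the equilibria of a tilted Frenkel--Kontorova chain, of a ring of pendula under a torque, or of an array of Josephson junctions under a current. The parameters $(\delta,\eps)$ for which a $p/q$ periodic orbit exists form an Arnold tongue, whose width measures the load that the chain can bear.

Levi and Zhou \cite{LZ} proved that if $f$ is a trigonometric polynomial of degree $d$, then the tongue lies in $|\delta|\le c(q,f)\eps^{[q/d]}$ for $\eps<\overline\eps(q,f)$. This parallels the theorems of Levy and Keller \cite{LK} on Hill's equation and of Arnold \cite{Ar} on circle maps. As $c$ and $\overline\eps$ are not controlled, it says nothing about long chains at a given $\eps$, and it comes with no lower bound. Three groups of results suggest what to expect.

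\medskip
{\bf 1. One-dimensional maps.} For circle maps, Banerjee \cite{Ba} bounded the widths of the tongues along the convergents of an irrational number in terms of the modulus of a Herman ring. For quadratic polynomials, Ch\'eritat \cite{Ch} related the resonant coefficients along the convergents to the radius of the Siegel disc.

\medskip
{\bf 2. The semi-standard map.} For the complex force $e^{ix}$ of Greene and Percival \cite{GP}, the linearizing series has radius of convergence comparable to $e^{-2B}$, where $B$ is the Brjuno sum (Marmi \cite{Ma}, Davie \cite{Da}). Chavaudret and Marmi \cite{CM} treated a fixed polynomial with several positive harmonics.

\medskip
{\bf 3. The standard map without drift.} For $f=\sin x$, Berretti and Gentile bounded the radius of convergence of the Lindstedt series from below in terms of the Brjuno sum, both for invariant curves \cite{BG1} and for periodic orbits \cite{BG2}. Their method is a tree expansion. The case $d=1$ of our upper bound is the counterpart of their estimates.

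\medskip
In this paper we bound the tongues of \eqref{map} from above and from below, for every degree and uniformly in $p/q$ and $\eps$. For $d\ge2$ the answer involves an interplay between the size of $\eps$ and the residues modulo $d$ of the denominators of the convergents of $p/q$.

\section{Results}
Throughout, $p/q$ is in lowest terms and $g$ is $2\pi$-periodic with zero mean (a mean would only shift $\delta$). A $p/q$ periodic orbit of \eqref{map} is a solution of
\begin{equation}\label{orbit}
x_{j+1}-2x_j+x_{j-1}+g(x_j)+\delta=0,\qquad x_{j+q}=x_j+2\pi p .
\end{equation}
Let $W_{p/q}(g)$ be the supremum of $|\delta|$ over all $\delta$ for which a solution exists. Summing over a period gives $W_{p/q}(g)\le\max|g|$. Let $\T_d$ be the set of polynomials
\[
f(x)=\sum_{j=1}^d(s_j\cos jx+s_{d+j}\sin jx)=\sum_{0<|j|\le d}f_je^{ijx},\qquad s\in[-1,1]^{2d},
\]
with the normalized Lebesgue measure $df$.

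Let $1=q_0\le q_1<\dots<q_N=q$ be the denominators of the convergents $p_k/q_k$ of $p/q$; either of the two continued fraction expansions may be used. Put $\gamma(n)=\lceil |n|/d\rceil-|n|/d$ and
\begin{equation}\label{Phi}
b_k=\max_{1\le j\le d}\frac{\log\big(q_{k+1}^2\,\eps^{\gamma(jq_k)}\big)}{jq_k},
\qquad
\Phi=\eps^{\lceil q/d\rceil}\exp\Big(q\sum_{k=0}^{N-1}b_k\Big).
\end{equation}
For $0<\eps\le 1$ we have
\begin{equation}\label{bk}
\frac{2\log q_{k+1}}{d\,q_k}\le b_k\le\frac{2\log q_{k+1}}{q_k}.
\end{equation}
Thus $\sum b_k$ lies between $2B/d$ and $2B$, where $B=B(p/q)=\sum_{k<N}q_k^{-1}\log q_{k+1}$. For $d=1$ we get simply $\Phi=(\eps e^{2B})^q$.

\begin{thm}[Sharp width of Arnold tongues]\label{main}
There is a constant $C$ depending only on $d$ such that for all $p/q$ and all $0<\eps\le1$
\[
C^{-q}\min(1,\Phi)\ \le\ \sup_{f\in\T_d}W_{p/q}(\eps f)\ \le\ C^{q}\min(1,\Phi).
\]
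If $\Phi\le C^{-q}$, then this size is also the typical one:
\[
\int_{\T_d}\Big|\frac1q\log\frac{W_{p/q}(\eps f)}{\Phi}\Big|\,df\le C .
\]
\end{thm}

Our second result identifies the remaining factor $C^q$ in the limit of long periods and weak forces. An irrational $\omega$ is a Brjuno number if $\sum q_k^{-1}\log q_{k+1}<\infty$ for its convergents. As is well known, $d\omega$ is then a Brjuno number too. Let $S$ be the power series with $S(0)=0$ which solves the semi-standard equation
\begin{equation}\label{semi}
2S(\zeta)-S(\lambda\zeta)-S(\zeta/\lambda)=\zeta e^{S(\zeta)},\qquad\lambda=e^{2\pi i d\omega}.
\end{equation}
Its coefficients are positive, and its radius of convergence $\rho=\rho(d\omega)$ is positive and finite \cite{Da}.

\begin{thm}[The exact rate]\label{rate}
Let $p/q$ run through the convergents of a Brjuno number $\omega$. As $\eps\to0$ and $q\to\infty$, in any manner,
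\[
\frac{W_{p/q}(\eps f)^{1/\lceil q/d\rceil}}{\eps}\le\frac{d\,|f_d|}{\rho(d\omega)}+o(1)\qquad\hbox{uniformly in }f\in\T_d,
\]
and the left-hand side converges to $d|f_d|/\rho(d\omega)$ in measure on $\T_d$.
\end{thm}

The last result concerns the tip of a single tongue.

\begin{thm}[Order of tangency]\label{order}
If $f\in\T_d$ and $f_d\ne0$, then $W_{p/q}(\eps f)\asymp\eps^{r_f}$ as $\eps\to0$, where $r_f$ is an integer and
\[
\lceil q/d\rceil\le r_f\le q/\gcd(q,d).
\]
The lower value is taken, for all $p/q$, by almost every $f$ and by every combination of $\sin x,\dots,\sin dx$ with positive coefficients. The upper value is taken by $f=\sin dx$.
\end{thm}

\begin{rem}
By Theorem \ref{main}, a bound $W_{p/q}(\eps f)\le K^q\eps^{\lceil q/d\rceil}$ holds for all $f\in\T_d$ and $\eps\le1$, with one $K$ for a whole set of rationals, if and only if $B$ is bounded on that set. The Fibonacci ratios form such a set. The numbers $1/q$ do not: for them $\Phi=q^{2q/d}\eps^{\lceil q/d\rceil}$ when $\eps\le q^{-2}$.
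\end{rem}

\begin{rem}\label{analytic}
The proof covers analytic forces as well. If $g$ is holomorphic and $|g|\le1$ in the strip $|\mathrm{Im}\,x|<L$, then $W_{p/q}(g)\le C^qe^{-q(L-2B)}$ with an absolute constant $C$. By Theorem \ref{main} with $d=1$, the coefficient $2$ cannot be lowered.
\end{rem}

\begin{rem}
The lower bounds in Theorems \ref{main} and \ref{rate} concern the extremal and the typical $f$. For $d\ge2$ they cannot hold for every $f$ of degree $d$, as $\sin dx$ shows. For $f=\sin x$ they hold for most values of a small amplitude, since for $d=1$ the width depends only on $\eps|f_1|$. We do not know whether they hold for all such values.
\end{rem}

\section{The Preliminaries}
Put $\mu=2\pi p/q$ and $F^\pm(\theta)=F(\theta\pm\mu)$. For a periodic function $F$ we write $F_n$ for its Fourier coefficients and $\langle F\rangle$ for its mean. For $U=\id+u$, with $u$ periodic and possibly complex, let
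\[
\E(U)=U^+-2U+U^-+g(U).
\]
Since $g$ has a periodic primitive and $\langle u'u^+\rangle=-\langle u'u^-\rangle$, we always have
\begin{equation}\label{mean}
\langle U'\,\E(U)\rangle=0 .
\end{equation}
Let $U,V$ be two such functions with $|U'-1|,|V'-1|\le1/10$ on $\mathbb R$, and let $R=U'\E(V)$. Then $\langle RV'/U'\rangle=0$ and $|V'/U'-1|\le2/9$, so that
\begin{equation}\label{Rmean}
|\langle R\rangle|\le\tfrac29\max|R| .
\end{equation}
If $R_n=0$ whenever $q\nmid n$, we call the pair $(U,V)$ a {\it resonant curve} with {\it remainder} $R$.

\begin{lemma}\label{compare}
For a real force $g$ and a real resonant curve, $\frac12\max|R|\le W_{p/q}(g)\le2\max|R|$.
\end{lemma}
\begin{proof}
Let $X_j(\theta)=V(\theta+j\mu)$, and let $x$ solve \eqref{orbit}. By continuity there is $\theta$ with $\min_j(X_j(\theta)-x_j)=0$. Subtracting the equations at an index of contact gives $\E(V)(\theta+j\mu)+\delta\ge0$. The maximum in place of the minimum gives the opposite inequality at another point. Hence $|\delta|\le\max|\E(V)|\le2\max|R|$.

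Conversely, $R$ vanishes at some $\theta_0$ because $\langle RV'/U'\rangle=0$. Let $|R|$ be maximal at $\theta_1$, and take $\delta=-R(\theta_1)/2$. Denote the left side of the first equation in \eqref{orbit} by $\mathcal F_j(x)$. Since $R$ is $\mu$-periodic, all $\mathcal F_j$ are nonnegative on one of the configurations $X(\theta_0),X(\theta_1)$ and nonpositive on the other. Subtract a multiple of $2\pi$ from the former, so that it lies below the latter. The map $x\mapsto x+\mathcal F(x)/(2+\max|g'|)$ preserves order, and so it maps the box between the two configurations into itself. By Brouwer's theorem it has a fixed point, which solves \eqref{orbit}.
\end{proof}

The last argument also shows that the admissible $\delta$ form an interval. It contains $0$, so its length is between $W_{p/q}$ and $2W_{p/q}$.

\medskip
\noindent{\bf Small divisors.} Put $\ell_k=1+\log q_k$. Since $q_{k+2}\ge2q_k$, we have $\sum1/q_k\le4$, and $\sum\ell_k/\sqrt{q_k}$ is bounded by an absolute constant. By \eqref{bk},
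\begin{equation}\label{partial}
\textstyle\sum_{j<k}b_j\le8\log q_k .
\end{equation}
Let $\Lambda_k=\{n\in\Z:\mathrm{dist}(np/q,\Z)<1/(4q_k)\}$, so that $\Lambda_N=q\Z$. Then
\begin{equation}\label{div}
|e^{in\mu}-1|\ge1/q_k\quad(n\notin\Lambda_k),\qquad|e^{in\mu}-1|\le2/q_k\quad(n\in\Lambda_k).
\end{equation}
As in \cite{Da}, every nonzero $n\in\Lambda_k$ satisfies
\begin{equation}\label{davie}
|n|\ge q_k,\qquad\hbox{and}\qquad |n|\ge q_{k+1}/2\ \hbox{ if }k<N\hbox{ and }q_k\nmid n .
\end{equation}
Indeed, $\mathrm{dist}(np/q,\Z)\ge1/(2q_k)$ for $0<|n|<q_k$ by the best approximation property. If $q_k\nmid n$, comparison with $np_k/q_k$ shows that this distance is at least $1/q_k-|n|/(q_kq_{k+1})$.

\medskip
\noindent{\bf Norms.} For $h\ge\Gamma/d\ge0$ let
\[
\|F\|_{h,\Gamma}=\sum_n|F_n|\,e^{h|n|+\Gamma\gamma(n)},\qquad\|F\|^*_{h,\Gamma}=\|F\|_{h,\Gamma}+\|F'\|_{h,\Gamma}.
\]
We call $h$ the width of the norm, and omit $\Gamma$ while it is fixed. The exponent equals $(h-\Gamma/d)|n|+\Gamma\lceil|n|/d\rceil$. It is subadditive and nondecreasing in $|n|$, so $\|\cdot\|_h$ is a Banach algebra norm. Term by term one checks that
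\[
\|F'\|_{h-\sigma}\le\|F\|_h/\sigma,\qquad\|F\circ(\id+w)\|_{h-\sigma}\le\|F\|_h\ \hbox{ if }\|w\|_{h-\sigma}\le\sigma .
\]
By \eqref{Rmean}, $\|R\|\le2\|R-\langle R\rangle\|$ in each of these norms.

\medskip
Here is how Theorem \ref{main} will be proved. We construct a resonant curve in $N+1$ stages, one for each convergent. Stage $k<N$ uses up a width $b_k$, plus a summable amount, and the width left at the end gives the upper bound. The coefficient $R_q$ is holomorphic in $f$. At one complex $f$ it is a sum of terms of one sign, which we estimate from below. Subharmonicity carries this estimate to real $f$.

\section{Structure of the corrections}
In this section $Q=q_k$, and $\Pi$ is the projection onto the harmonics outside $\Lambda_k$. The constants $c,C$ are absolute. We assume that
\begin{equation}\label{standing}
\|U-\id\|_h^*\le1/10,\qquad\|g''\|_{h+1}\le1,
\end{equation}
and that all widths which occur are at least $\Gamma/d$. We write $E=\E(U)$. As in the Lagrangian approach to KAM theory \cite{LM}, the linearized equation is governed by the operator
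\[
\M w=U'\sum_\pm U'^{\pm}(w^\pm-w)=U'U'^+y-(U'U'^+y)^-,\qquad y=w^+-w .
\]
Note that $\langle\M w\rangle=0$.

\begin{lemma}\label{linear}
For every $F$ there is a unique $w=GF$ with $\Pi w=w$ and $\Pi\M w=\Pi F$. It satisfies
\[
\|w\|_h\le2Q^2\|F\|_h,\qquad\|w^\pm-w\|_h\le2Q\|F\|_h,\qquad\|\M w\|_h\le6\|F\|_h .
\]
\end{lemma}
\begin{proof}
By \eqref{div}, first differences have inverses of norm at most $Q$ on the range of $\Pi$. The equation therefore prescribes $\Pi(U'U'^+y)$, with norm at most $Q\|F\|$. Since $\|U'U'^+-1\|\le0.21$, a Neumann series gives $y$ with $\|y\|\le2Q\|F\|$, and $y$ determines $w$. By the second half of \eqref{div}, $\|(1-\Pi)\M w\|\le(2/Q)\cdot1.21\,\|y\|\le5\|F\|$.
\end{proof}

The first correction removes the nonresonant harmonics completely.

\begin{lemma}\label{resonant}
If $\|E\|_h^*\le\eta\le cQ^{-4}$, there is $V$ such that $R=U'\E(V)$ satisfies $\Pi R=0$, and
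\[
\|V-U\|_h\le CQ^2\eta,\qquad\|R\|_h\le C\eta .
\]
\end{lemma}
\begin{proof}
Take $V=U+U'w$. Using $E'=U'^+-2U'+U'^-+g'(U)U'$, we find $R=U'E+\M w+\mathcal N(w)$, where
\[
\mathcal N(w)=U'E'w+U'\big[g(U+U'w)-g(U)-g'(U)U'w\big].
\]
On the ball $\|w\|_h\le5Q^2\eta$ the Lipschitz constant of $\mathcal N$ is at most $CQ^2\eta$. For small $c$, the map $w\mapsto-G(U'E+\mathcal N(w))$ thus has Lipschitz constant at most $1/2$ and preserves the ball. At its fixed point $\Pi R=0$ and $\|R\|\le7\|U'E+\mathcal N(w)\|\le C\eta$.
\end{proof}

The second correction needs only $\eta\le cQ^{-2}$. This is the source of the sharp power $q_{k+1}^2$ in \eqref{Phi}. The gain comes from composing $U$ with the {\it inverse} of $\id+w$, which makes the largest quadratic terms cancel.

\begin{lemma}\label{newton}
Let $\|E\|_h\le\eta$ and $\kappa:=Q^2\eta\le c$, and put $\sigma=\kappa^{1/3}+4/Q$. There is $\hat U$ with
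\[
\|\hat U-U\|^*_{h-3\sigma}\le C\kappa^{2/3},\qquad\|\E(\hat U)\|_{h-3\sigma}\le\eta/2 .
\]
\end{lemma}
\begin{proof}
Let $w=G(U'E)$ and $y_\pm=w^\pm-w$, so that $\|w\|_h\le3\kappa$ and $\|y_\pm\|_h\le3Q\eta$. At the width $h-\sigma$,
\[
\|w'\|\le C\kappa^{2/3},\quad\|w''\|\le C\kappa^{1/3},\quad\|y_\pm'\|\le CQ\eta\kappa^{-1/3},\quad\|U''\|\le\kappa^{-1/3}.
\]
All norms and $O$-terms below refer to the width $h-2\sigma$. By contraction, the equation $\chi=-w\circ(\id+\chi)$ has a solution with $\|\chi\|\le3\kappa\le\sigma$. Put $X=\id+\chi$ and $\hat U=U\circ X$. Then $\|\hat U-U\|\le C\kappa$, which gives the first assertion.

The differences $\xi_\pm=\chi^\pm-\chi$ satisfy $X^\pm=X\pm\mu+\xi_\pm$, and therefore
\[
\xi_\pm=-y_\pm(X)-\big[w^\pm(X+\xi_\pm)-w^\pm(X)\big].
\]
The segment from $\chi$ to $\chi^\pm$ lies in the ball of radius $\sigma$, so Taylor's formula applies. It gives first $\|\xi_\pm\|\le CQ\eta$. Since $w'^{\pm}=w'+y_\pm'$ and $(Q\eta)^2=\kappa\eta$, it then gives
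\[
(1+w'(X))\,\xi_\pm=-y_\pm(X)+O(\kappa^{2/3}\eta).
\]
In the same way,
\[
\E(\hat U)=E(X)+\sum_\pm\big[U^\pm(X+\xi_\pm)-U^\pm(X)\big]
=E(X)+\sum_\pm U'^{\pm}(X)\,\xi_\pm+O(\kappa^{2/3}\eta).
\]
Combining the two formulas, we obtain
\[
(1+w'(X))\,\E(\hat U)=\frac{U'E-\M w}{U'}\circ X+O(\kappa^{2/3}\eta).
\]
The numerator has norm at most $8\eta$ at the width $h$. Its harmonics lie in $\Lambda_k$, and its mean is zero by \eqref{mean}. By \eqref{davie}, its norm at the width $h-\sigma$ is at most $8\eta e^{-Q\sigma}\le8e^{-4}\eta<\eta/6$. This proves the second assertion for small $c$.
\end{proof}

\section{The Existence of Resonant Curves}
From now on $C$ denotes constants depending only on $d$. Put
\[
L=\log(1/\eps),\qquad H=L/d-\textstyle\sum_{k<N}b_k,\qquad\hbox{so that}\quad\Phi=e^{-qH-L\gamma(q)} .
\]
Suppose that the complex coefficients $(g_j)_{0<|j|\le d}$ range over a polydisc centered at $0$. We call a family of resonant curves {\it natural} if $U-\id$, $V-\id$ and $R$ have the following properties. They depend holomorphically on $g$ in the norm $\|\cdot\|_{0,0}$, they are real for real $g$, and they vanish for $g=0$. Moreover, the Taylor series of their $n$th Fourier coefficients contain only monomials $\prod g_j^{m_j}$ of {\it weight} $\sum jm_j=n$.

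\begin{prop}\label{exist}
There is $C_0=C_0(d)>0$ such that if $H\ge C_0$, then every complex $g$ with zero mean and $|g_n|\le2\eps^{\lceil|n|/d\rceil}$ has a resonant curve with $\max|R|\le C^q\Phi$. It is real if $g$ is. For polynomials of degree at most $d$ these curves form a natural family.
\end{prop}
\begin{proof}
Let $t>0$ be a small absolute constant. We define $\Gamma_k$ and $h_k$ by
\begin{gather*}
\Gamma_k=\max(0,L-A\ell_k),\qquad
\tau_k=b_k+\frac{A_k\ell_k}{q_k}+\frac{4\ell_{k+1}}{q_{k+1}},\\
h_0=\frac Ld-K_0,\qquad h_{k+1}=h_k-\tau_k-K_1\Big(\frac1{q_k}+\frac{\ell_{k+1}}{q_{k+1}}\Big).
\end{gather*}
Here $K_0,K_1$ are large absolute constants, while $A_k=2$ if $\Gamma_{k+1}>0$ and $A_k=A$ otherwise.

We choose $A$ and $C_0$ so that $h_k-2\ge\Gamma_k/d$ for all $k$; then all the norms below are algebra norms. If $\Gamma_k>0$, then $A_j=2$ for $j<k$, and \eqref{partial} gives $h_k\ge L/d-K_2\ell_k$ with an absolute $K_2>0$. It suffices to take $A=d(K_2+2)$. If $\Gamma_k=0$, we use $h_k\ge h_N\ge H-C$ and take $C_0$ large.

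We construct $U_0,\dots,U_N$ satisfying \eqref{standing} and
\begin{equation}\label{induct}
\|\E(U_k)\|_{h_k,\Gamma_k}\le t\,q_k^{-5}.
\end{equation}
We can start with $U_0=\id$, because $\|g''\|_{h_0+1,\Gamma_0}\le\sum2n^2e^{-(K_0-1)|n|}\le t$ for large $K_0$. Stage $k$ has three steps, of which only the first is made when $k=N$.

\medskip
\noindent{\bf Removing the nonresonant harmonics.} Lemma \ref{resonant} applies at the width $h_k-1/q_k$, with $\eta=2tq_k^{-4}$. It gives $V_k$ and $R=U_k'\E(V_k)$, with harmonics in $\Lambda_k$. At the width $h_k-2/q_k$,
\[
\|V_k-U_k\|^*=O(t/q_k),\qquad\|R\|=O(tq_k^{-4}).
\]
The implied constants in this proof are absolute.

\medskip
\noindent{\bf Weakening the norm.} We claim that every nonzero $n\in\Lambda_k$ satisfies
\begin{equation}\label{gain}
\tau_k|n|+(\Gamma_k-\Gamma_{k+1})\gamma(n)\ge2\log q_{k+1}.
\end{equation}
If $q_k\nmid n$, this follows from \eqref{davie} and the last term of $\tau_k$. Let $|n|=jq_k$. By \eqref{Phi} for $j\le d$, and by \eqref{bk} for $j>d$,
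\[
\tau_k|n|\ge2\log q_{k+1}-L\gamma(n)+A_k\ell_k .
\]
This settles the case $\gamma(n)=0$. It also settles the case $\Gamma_{k+1}=0$, in which $A_k=A$ and $\Gamma_k\gamma(n)\ge L\gamma(n)-A\ell_k$. In the remaining case $\gamma(n)\ge1/d$ and $\Gamma_k-\Gamma_{k+1}=A(\ell_{k+1}-\ell_k)$. The second term in \eqref{gain} is then at least $2(\ell_{k+1}-\ell_k)$, and the first is at least $2\ell_k$. The claim is proved.

We pass to the norm with parameters $(h_k-2/q_k-\tau_k,\ \Gamma_{k+1})$. By \eqref{gain}, the norm of $R-\langle R\rangle$ drops by a factor of at least $q_{k+1}^{2}$. By \eqref{Rmean}, in the new norm
\[
\|\E(V_k)\|\le K_3\,t\,q_k^{-4}q_{k+1}^{-2},
\]
with an absolute constant $K_3\ge1$.

\medskip
\noindent{\bf Passing to the next convergent.} We apply Lemma \ref{newton} to $V_k$ repeatedly, with $Q=q_{k+1}$ and $\kappa=2^{-l}K_3tq_k^{-4}$ for $l=0,1,\dots$ After $\lceil\log_2(K_3q_{k+1}^3)\rceil$ applications the error is at most $tq_{k+1}^{-5}$. The total loss of width is $O(1/q_k+\ell_{k+1}/q_{k+1})$. Hence for large $K_1$ the result $U_{k+1}$ satisfies \eqref{induct}.

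\medskip
The corrections made at stage $k$ add up to $O(t^{2/3}/q_k)$ in the starred norm. So \eqref{standing} holds throughout, and for the $V_k$ as well, if $t$ is small.

The pair $(U_N,V_N)$ is a resonant curve, and $\|R\|_{h_N-2,\Gamma_N}\le1$. All nonzero harmonics of $R$ have $|n|\ge q$. Since $h_N\ge H-C$ and $\Gamma_N\ge L-Aq$,
\[
\max|R|\le2\sum_{n\ne0}|R_n|\le2e^{-q(h_N-2)-\Gamma_N\gamma(q)}\le C^q\Phi .
\]

Finally, the widths and the numbers of steps do not depend on $g$. Each step consists of algebraic operations, Fourier multipliers, compositions and uniformly convergent iterations. It is therefore holomorphic in $g$. It also preserves reality, does nothing if $g=0$, and commutes with the simultaneous translation of $g$ and $U-\id$ by any $\theta_0$. This translation multiplies $g_j$ by $e^{ij\theta_0}$ and an $n$th Fourier coefficient by $e^{in\theta_0}$, which gives the statement on weights.
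\end{proof}

\section{The Positivity Lemma}
We evaluate a natural family at the complex force $g=-i\sum_{j=1}^d\beta_je^{ijx}$, where $\beta_j\ge0$. By the rule of weights, $U-\id$, $V-\id$ and $R$ are power series in $z=e^{i\theta}$ without constant term. Write
\[
V=\theta-ic(z),\qquad c(z)=\sum_{n\ge1}c_nz^n,\qquad\sum_{j=1}^d\beta_j\big(ze^{c(z)}\big)^j=\sum_{n\ge1}a_nz^n .
\]
Then $\E(V)=i\sum(D_nc_n-a_n)z^n$, where $D_n=4\sin^2(n\mu/2)$. On the other hand, $\E(V)=R/U'=R_qz^q+O(z^{q+1})$. Hence
\begin{equation}\label{recursion}
c_n=a_n/D_n\quad(n<q),\qquad R_q=-ia_q .
\end{equation}
This recursion determines $a_1,\dots,a_q$ as polynomials in $\beta$ with nonnegative coefficients. They do not depend on the family.

The next lemma follows Davie's method \cite{Da}; see also \cite{CM}. The additional task here is to keep exact track of the powers of $\eps$.

\begin{lemma}[Positivity]\label{positive}
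If $\beta_1=\dots=\beta_d=\eps\le1$, then $a_q\ge C^{-q}\Phi$.
\end{lemma}
\begin{proof}
Differentiation gives $\sum na_nz^n=(1+zc')\sum_jj\beta_j(ze^c)^j$. Keeping one term of the product, we get $(m+m')a_{m+m'}\ge mc_ma_{m'}$. Thus
\begin{equation}\label{super}
a_{m+m'}\ge\frac{a_ma_{m'}}{2D_m}\ge\frac{a_ma_{m'}}8\qquad(m\ge m'\ge1,\ m+m'\le q).
\end{equation}
Since $a_n\ge\eps$ for $n\le\min(d,q)$, it follows that
\begin{equation}\label{crude}
a_n/8\ge8^{-n}\eps^{\lceil n/d\rceil}\qquad(1\le n\le q).
\end{equation}
Next, if $m<q$ and $D\ge D_m$, then
\begin{equation}\label{multiple}
a_{lm}\ge18\,l^2D\Big(\frac{a_m}{18D}\Big)^l\qquad(l\ge1,\ lm\le q).
\end{equation}
This is an equality for $l=1$. For $l\ge2$ it follows by induction from \eqref{super}, on splitting $l$ into $l_1=\lceil l/2\rceil$ and $l_2=\lfloor l/2\rfloor$, because $D_{l_1m}\le l_1^2D$ and $l_2\ge l/3$.

Call an index $k<N$ {\it large} if $q_{k+1}>(dq_k)^2$. By \eqref{bk}, the other indices contribute at most $C$ to $\sum b_k$. Define $\nu_0=-\log8$, $\nu_{k+1}=\nu_k$ if $k$ is not large, and
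\[
\nu_{k+1}=\nu_k+b_k-C_1\big(1/q_k+\ell_{k+1}/\sqrt{q_{k+1}}\big)\qquad\hbox{if $k$ is large.}
\]
We prove by induction that, for a suitable $C_1=C_1(d)$,
\begin{equation}\label{claim}
\log a_n\ge-L\lceil n/d\rceil+n\nu_k\qquad(q_k\le n\le q).
\end{equation}
Since $\nu_N\ge\sum b_k-C$, the case $k=N$ is the lemma.

For $k=0$ this follows from \eqref{crude}, and only a large $k$ requires an argument. Let $m=jq_k$ realize the maximum in \eqref{Phi}, so that $q_k\le m<\sqrt{q_{k+1}}$. We may take $D=(2\pi d/q_{k+1})^2$. Then \eqref{claim} gives
\[
\log\frac{a_m}{18D}\ge m\big(\nu_k+b_k-L/d\big)-C .
\]
Let $q_{k+1}\le n\le q$, and write $n=lm+m'$ with $0\le m'<m$. By \eqref{super} and \eqref{crude}, $a_n\ge a_{lm}8^{-m'}\eps^{\lceil m'/d\rceil}$. With \eqref{multiple} this yields
\[
\log a_n\ge-L\lceil n/d\rceil+n(\nu_k+b_k)-\Big[2\log q_{k+1}+Cl+m'(\nu_k+b_k+\log8)+L\big(\gamma(m')-\gamma(n)\big)\Big].
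\]
Here $l\le n/q_k$ and $m'\le n/\sqrt{q_{k+1}}$, and $\nu_k+b_k\le8\log q_{k+1}$ by \eqref{partial}. If $d\mid m$, the last term in the bracket vanishes. Otherwise $\gamma(m)\ge1/d$, and $b_k\ge0$ forces $L\le2d\log q_{k+1}$. In both cases the bracket is at most $C_1n(1/q_k+\ell_{k+1}/\sqrt{q_{k+1}})$, which completes the induction.
\end{proof}

\section{End of proof of the main theorem}
We return to real forces with the help of a standard fact of potential theory.

\begin{lemma}\label{average}
Let $\Psi\le0$ be plurisubharmonic in the polydisc $\max|s_j|<2$ of $\mathbb C^m$, and let $\max|s_j^*|\le1$. Then the mean of $|\Psi|$ over $[-1,1]^m$ is at most $K^m|\Psi(s^*)|$, where $K$ is an absolute constant.
\end{lemma}
\begin{proof}
We may assume that $\Psi(s^*)$ is finite. For $m=1$, the Riesz representation writes $-\Psi$ as a nonnegative harmonic function plus a positive superposition of Green functions $\mathcal G(\cdot,\zeta)$ of the disc. Harnack's inequality handles the first part. For the second, $\int_{-1}^1\mathcal G(x,\zeta)\,dx$ is bounded above, and $\mathcal G(s^*,\zeta)$ is bounded below, by absolute positive multiples of $2-|\zeta|$. For general $m$, apply this to one variable at a time.
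\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $H\ge C_0$, so that $\Phi\le1$. Proposition \ref{exist} applies to $g=\eps f$ for all complex $s$ with $\max|s_j|<2$. With Lemma \ref{compare} it gives $W_{p/q}(\eps f)\le C^q\Phi$ on $\T_d$.

The function $\Psi=\log\big(|R_q|/(C^q\Phi)\big)$ is plurisubharmonic and nonpositive. Let $s^*$ be the point with $s_j^*=-i$ and $s^*_{d+j}=1$ for $1\le j\le d$. There $f=-i\sum_{j=1}^de^{ijx}$, so $|\Psi(s^*)|\le Cq$ by \eqref{recursion} and Lemma \ref{positive}. By Lemma \ref{average}, $\int_{\T_d}|\Psi|\,df\le Cq$. Since $W_{p/q}\ge|R_q|/2$ by Lemma \ref{compare}, we obtain the integral estimate, and with it the lower bound for the supremum.

Suppose now that $H\le C_0$. By \eqref{partial}, $L\le d(C_0+8\log q)\le Cq$, and so $\Phi>C^{-q}$ for large $C$. Thus the integral estimate is not asserted in this case, and the upper bound follows from $W_{p/q}\le2d$. As $H$ is continuous in $\eps$ and tends to infinity when $\eps\to0$, it equals $C_0$ at some $\eps'\le\eps$. Both cases apply at $\eps'$, so the supremum there is at least $C^{-q}$. It remains to note that $\eps'\T_d\subset\eps\T_d$.
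\end{proof}

The bound in Remark \ref{analytic} follows in the same way from Proposition \ref{exist} with $d=1$, since $|g_n|\le e^{-L|n|}$.

\begin{proof}[Proof of Theorem \ref{order}]
Fix a natural family. By Lemma \ref{compare}, $r_f$ is the order of vanishing of $\eps\mapsto R(\eps f)$. By \eqref{Rmean}, only the nonzero harmonics matter. A monomial of weight $n$ has degree at least $|n|/d$, so $r_f\ge r:=\lceil q/d\rceil$.

Let $m$ be the least common multiple of $q$ and $d$. The only monomial of weight $m$ and degree at most $m/d$ is $g_d^{m/d}$. To find its coefficient in $R_m$, take $\beta_d>0$ and all other $\beta_j=0$ in Section 6. All the series are then series in $z^d$, and $R=O(z^m)$. So \eqref{recursion} holds, for multiples $n$ of $d$, with $m$ in place of $q$. From $a_d=\beta_d$ and $a_{n+d}\ge d\beta_dc_n$ we get $R_m=-ia_m\ne0$. Hence $r_f\le m/d$ whenever $f_d\ne0$. For $f=\sin dx$ all harmonics of $R$ lie in $m\Z$, so equality holds.

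A monomial of degree $r$ which contains some $g_j$ with $j<0$ has weight less than $q$. The part of $R_q$ of degree $r$ is therefore that of $-ia_q(\beta)$, with $\beta_j=ig_j$. This part of $a_q$ has nonnegative coefficients, and it is not zero by \eqref{crude}. So it does not vanish when all $\beta_j>0$, and it vanishes only on a null subset of $\T_d$. As there are countably many $p/q$, the theorem follows.
\end{proof}

\section{The Exact Rate}
In this last section $p/q=p_N/q_N$ is a convergent of $\omega$, and $r=\lceil q/d\rceil$. We can no longer afford to lose a fixed amount of width. We therefore start from the semi-standard solution instead of the identity. Its derivative may vanish in the complex strip, so we use a moving frame, as in \cite{LGJV}, in place of $\M$. All norms have $\Gamma=0$.

\begin{prop}\label{sharp}
For every $0<\rho'<\rho$ there is $\eps_0>0$ such that, for all large $N$, there is a natural family on the polydisc $\max|g_j|<\eps_0$ with $\max|R|\le(d\eps_0/\rho')^r$.
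\end{prop}
\begin{proof}
Fix $0<\tau<1/4$ with $\rho_1=\rho'e^{7d\tau}<\rho$, and define $h_0$ by $d\eps_0e^{dh_0}=\rho_1$. The constant $M$ below depends only on $d,\omega,\rho_1$. We choose first a small $\eta_0$, then a small $\eps_0$, and then a large $N$.

\medskip
\noindent{\bf The first approximation.} Let $\zeta_\pm=\pm i\,d\,g_{\pm d}\,e^{\pm id\theta}$, so that $\|\zeta_\pm\|_{h_0}\le\rho_1$, and put
\[
U_0=\theta-\frac id\big(S(\zeta_+)-S(\zeta_-)\big).
\]
Then $U_0'=y(\zeta_+)+y(\zeta_-)-1$, where $y=1+\zeta S'$. By \eqref{semi}, $y(\lambda\zeta)+y(\zeta/\lambda)=(2-\zeta e^{S})y(\zeta)$. A common zero of $y(\zeta)$ and $y(\zeta/\lambda)$ would thus produce a dense set of zeros on a circle, which is impossible. By B\'ezout's identity for holomorphic functions in the disc $|\zeta|<\rho$, there are $\phi_+,\psi_+$ with
\[
y(\zeta)\psi_+(\zeta)-y(\zeta/\lambda)\phi_+(\zeta)=1 .
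\]
Subtracting a multiple of $(y(\zeta),y(\zeta/\lambda))$ from $(\phi_+,\psi_+)$, we arrange that $\phi_+(0)=0$ and $\psi_+(0)=1$. Let $\phi_-,\psi_-$ be the series with the conjugate coefficients, and put
\[
\phi=\phi_+(\zeta_+)+\phi_-(\zeta_-),\qquad\psi=\psi_+(\zeta_+)+\psi_-(\zeta_-)-1 .
\]

Suppose for a moment that $\mu=2\pi\omega$ and that $g$ has only the harmonics $\pm d$. Then $\E(U_0)$ and $U_0'\psi-U_0'^-\phi-1$ are fixed holomorphic functions of $(\zeta_+,\zeta_-)$ in the bidisc of radius $\rho$, and they vanish on both axes. They are therefore divisible by $\zeta_+\zeta_-$, which is a constant of size $O(\eps_0^2)$. At the width $h_0$, the lower harmonics of $g$ add $O(\eps_0e^{(d-1)h_0})=O(\eps_0^{1/d})$, and the true value of $\mu$ adds $O(|\omega-p/q|)$. So we may assume that both functions have norm at most $\eta_0$ at the width $h_0$.

\medskip
\noindent{\bf One step.} Let $h\le h_0$ and $\|U-U_0\|_h^*\le\eta_0^{1/2}$, and suppose that $E=\E(U)$ has $\|E\|_h\le\eta\le\eta_0$. Let $Q$ be one of $q_0,\dots,q_N$, with $Q\le\eta^{-1/8}$, and let $1/Q\le\sigma\le h$. The function $\Delta=U'\psi-U'^-\phi$ satisfies $\|\Delta-1\|_h\le1/2$. The matrices
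\[
P=\begin{pmatrix}U'&\phi/\Delta\\U'^-&\psi/\Delta\end{pmatrix},\qquad
J=\begin{pmatrix}2-g'(U)&-1\\1&0\end{pmatrix}
\]
have determinant $1$ and norms bounded in terms of $d,\omega,\rho_1$. The first columns of $JP$ and $P^+$ differ by $(E',0)^{t}$. Hence
\[
(P^+)^{-1}JP=\begin{pmatrix}1&T\\0&1\end{pmatrix}+O(\eta/\sigma)
\]
at the width $h-\sigma$, where $T$ is the upper right entry of the left side. On the real line $U',\psi$ are close to $1$ and $\phi,g'(U)$ are close to $0$. So $T$ is close to $-1$ there, and $|\langle T\rangle|\ge1/2$.

We solve the equations
\[
\beta^+-\beta=U'E,\qquad\alpha^+-\alpha=T\beta-(\psi/\Delta)^+E
\]
in the harmonics $|n|<Q$, with $\langle\alpha\rangle=0$. The first is solvable by \eqref{mean}, and we choose $\langle\beta\rangle$ to make the second solvable. By \eqref{div} and \eqref{davie}, $\|\beta\|_h=O(Q\eta)$ and $\|\alpha\|_h=O(Q^2\eta)$. The vector $\Xi=P(\alpha,\beta)^t$ then satisfies, at the width $h-\sigma$,
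\[
\Xi^+-J\Xi=(-E,0)^t+O(Q^3\eta^2+Q\eta e^{-Q\sigma}).
\]
Let $\xi$ be its first component. Eliminating the second component, we see that $\xi^+-2\xi+\xi^-+g'(U)\xi+E$ obeys the same $O$-bound. The Taylor remainder of $g(U+\xi)$ is $O(Q^4\eta^2)$. Therefore
\begin{equation}\label{step}
\|\E(U+\xi)\|_{h-\sigma}\le MQ\eta\,(Q^3\eta+e^{-Q\sigma}),\qquad\|\xi\|^*_{h-\sigma}\le MQ^3\eta\le M\eta^{5/8}.
\end{equation}

\medskip
\noindent{\bf The iteration.} We start from $(U_0,h_0,\eta_0)$. Given the current bound $\eta$, we take for $Q$ the largest of $q_0,\dots,q_N$ not exceeding $\eta^{-1/8}$, and put
\[
\sigma=\min\Big(\tau,\frac{\log(1/\eta)}{2Q}\Big),\qquad\eta_{\rm new}=2MQ\eta e^{-Q\sigma}.
\]
By \eqref{step}, $\eta_{\rm new}$ bounds the new error. If $\sigma<\tau$, then $\eta_{\rm new}\le2M\eta^{11/8}\le\eta^{4/3}$.

A step with $Q=q_k$ and $k<N$ has $\log(1/\eta)<8\log q_{k+1}$. So only indices with $q_{k+1}>\eta_0^{-1/8}$ occur. By the Brjuno condition we can choose $\eta_0$ so small that the sum of $16q_k^{-1}\log q_{k+1}$ over these indices is less than $\tau$. All such steps then have $\sigma<\tau$. Since $\log(1/\eta)$ grows geometrically, those with $Q=q_k$ use a width of at most $16q_k^{-1}\log q_{k+1}$. Together they use less than $\tau$.

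All the remaining steps have $Q=q$, and we continue until the width lies in $[3\tau,4\tau)$. For large $q$ each of them has $\sigma\ge1/q$ and $\eta_{\rm new}\le\eta/2$. Thus all the corrections add up to at most $\eta_0^{1/2}$, as we assumed. There are $O(\log q)$ steps with $Q=q$ and $\sigma<\tau$, and at most $h_0/\tau$ steps with $\sigma=\tau$. For fixed $\eps_0$ the final error is therefore at most
\[
(2Mq)^{O(\log q)}e^{-q(h_0-5\tau)}.
\]

At the width $3\tau$ we have $\|U_0-\id\|^*=O(\eps_0)$, so \eqref{standing} holds. Lemma \ref{resonant}, with $k=N$ and the width $2\tau$, gives a resonant curve. For large $q$,
\[
\max|R|\le e^{-q(h_0-6\tau)}=e^{-q\tau}(d\eps_0/\rho')^{q/d}\le(d\eps_0/\rho')^r .
\]
The family is natural for the same reasons as in Proposition \ref{exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Fix $\rho'<\rho$ and $0<\kappa<1/2$, and take the family of Proposition \ref{sharp}. Let $f$ be complex with $\max|s_j|<2$, and put $m_f=\max(|f_d|,2\kappa)$. We write
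\[
\eps f_j=t\kappa^j\tilde g_j,\qquad t=\frac{\eps m_f}{\eps_0\kappa^d},\qquad
\tilde g_j=\frac{\eps_0\kappa^{d-j}f_j}{m_f}.
\]
Then $|\tilde g_j|\le\eps_0$, and $t<1$ for small $\eps$. For $n\ge q$, the monomials of $R_n$ have weight $n$ and degree at least $r$. By the Schwarz lemma in $t$,
\begin{equation}\label{schwarz}
|R_n(\eps f)|=\kappa^n|R_n(t\tilde g)|\le\kappa^{n-dr}(d\eps m_f/\rho')^r .
\end{equation}
For real $f$ we have $R_{-n}=\overline{R_n}$. Summing \eqref{schwarz} and using \eqref{Rmean} and Lemma \ref{compare}, we get $W_{p/q}(\eps f)\le16\kappa^{-d}(d\eps m_f/\rho')^r$. Since $\rho'$ and $\kappa$ are arbitrary, this is the upper bound.

Now take any sequence with $\eps\to0$ and $q\to\infty$. Let $\rho'\to\rho$ and $\kappa\to0$ slowly along it. The functions
\[
\Psi=\frac1r\log|R_q(\eps f)|-\log\frac{d\eps|f_d|}\rho
\]
are plurisubharmonic on the connected set $\Omega=\{\max|s_j|<2,\ f_d\ne0\}$. By \eqref{schwarz}, $\Psi\le o(1)$ locally uniformly.

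We claim that $\liminf\Psi(s^*)\ge0$ at the point $s^*$ of Section 7, where $|f_d|=1$ and $|R_q|=a_q$. Let $\alpha_m$ be the coefficient of $\zeta^m$ in $\zeta e^{S(\zeta)}$, and fix $m$. Setting $\beta_1,\dots,\beta_{d-1}$ to zero can only decrease $a_{dm}$. It turns \eqref{recursion} into the recursion for \eqref{semi}, with $\zeta=d\eps z^d$, $S=dc$, and $p/q$ in place of $\omega$. Hence $a_{dm}\ge(d\eps)^m(\alpha_m+o(1))/d$. Divide $q$ by $dm$ with remainder and apply \eqref{super} and \eqref{crude}. This gives
\[
\liminf\eps^{-1}a_q^{1/r}\ge d\,\big(\alpha_m/(8d)\big)^{1/m}.
\]
As $\alpha_{m+1}$ is at least the $m$th coefficient of $S$, we have $\limsup\alpha_m^{1/m}\ge1/\rho$. The claim follows.

We use the following compactness theorem \cite[Theorem 4.1.9]{Ho}. Let a sequence of subharmonic functions on a domain be locally uniformly bounded above, and suppose that it does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function, which is everywhere at least the upper limit of that subsequence.

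In our case the limit is nonpositive and vanishes at $s^*$, so it is zero by the maximum principle. Along a further subsequence, $\Psi\to0$ almost everywhere in $\Omega$. Take a small polydisc around any real point of $\Omega$. We apply Lemma \ref{average}, rescaled, to $\Psi-o(1)$ on this polydisc, with a base point at which $\Psi\to0$. It shows that $\Psi\to0$ in $L^1$ on a real neighborhood of the center. Thus every sequence has a subsequence along which $\Psi\to0$ in measure on $\T_d$. Together with $W_{p/q}\ge|R_q|/2$ and the upper bound, this proves the theorem.
\end{proof}

\end{document}
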